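\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\wM}{\widetilde M}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[A lamplighter in the loop space]{A lamplighter in the loop space\\
(a short proof of exponential growth\\ for manifolds of non-finite type)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold of non-finite type with virtually polycyclic
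fundamental group. Under an assumption on the homology of its universal cover,
Frauenfelder and Schlenk showed that the homology carried by contractible based
loops of length at most~$T$ grows at least like $e^{\sqrt T}$. We give a short
proof of their theorem, which shows that the growth is in fact exponential.
Two consequences for these manifolds are:
\begin{itemize}
\item[(i)] The number of geodesics between two non-conjugate points grows
exponentially in each homotopy class.
\item[(ii)] All Reeb flows on the spherization, and so all geodesic flows,
have positive topological entropy.
\end{itemize}
The proof maps a product of $n$ spheres to loops of length $O(n)$ by an explicit
formula. It uses no Hopf algebras.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be a closed connected Riemannian manifold with universal cover~$\wM$.
One calls $M$ of \emph{finite type} if $\wM$ has the homotopy type of a finite
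CW-complex. If this fails, then some group $H_k(\wM;\ZZ)$ is not finitely
generated \cite[Proposition~4C.1]{Hat}, and we write $\fm$ for the first such
degree. Since $\wM$ is simply connected, $\fm \ge 2$.

A group is \emph{virtually polycyclic} if it has a finite index subgroup~$H$
with a series $1 = H_0 \lhd H_1 \lhd \dots \lhd H_s = H$ whose quotients
$H_i/H_{i-1}$ are cyclic.

Fix $p \in M$. We write $\Omega_0M$ for the space of contractible continuous
loops at~$p$, and $\iota^T \colon \Omega_0^TM \to \Omega_0M$ for the inclusion
of the piecewise smooth loops of length at most~$T$.

\begin{theorem} \label{t:main}
Suppose that $M$ is not of finite type, that $\pi_1(M)$ is virtually polycyclic,
and that $\FF$ is a field with $\dim H_\fm(\wM;\FF) = \infty$.
Then there is a constant $C>0$ such that
\[
\dim \iota^T_* H_*(\Omega_0^TM;\FF) \,\ge\, 2^{\lfloor T/C \rfloor}
\qquad \text{for all } T>0 .
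\]
In particular, this dimension exceeds $e^{\sqrt T}$ for all large~$T$.
\end{theorem}

\begin{remarks} \label{r:main}
{\bf 1.}
A lower bound of order $e^{\sqrt T}$, under the same hypotheses, is the main
theorem of Frauenfelder and Schlenk \cite[Theorem~1.1]{FS}. They conjecture
exponential growth for all manifolds of non-finite type \cite[Remark~1.2.2]{FS}.
Theorem~\ref{t:main} confirms this for the manifolds covered by their theorem.
We do not settle the conjecture in general.

\smallskip
{\bf 2.}
The proof gives $\dim \iota^{Cn}_* H_{j(\fm-1)}(\Omega_0^{Cn}M;\FF) \ge \binom nj$.
Hence $H_{j(\fm-1)}(\Omega_0M;\FF)$ is infinite-dimensional for every $j \ge 1$.

\smallskip
{\bf 3.}
For $\FF = \QQ$ the hypothesis on $H_\fm$ can be weakened to
$\dim H_*(\wM;\QQ) = \infty$.
\end{remarks}

\subsection{Applications}
Morse theory and Floer homology turn lower bounds such as Theorem~\ref{t:main}
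into statements on dynamics. The \emph{spherization} $S^*M$ is the bundle of rays
in~$T^*M$ with its canonical contact structure. Its Reeb flows include the
geodesic flows of all Riemannian and Finsler metrics on~$M$, see~\cite{MS}.

\begin{corollary} \label{c:app}
Let $M$ be as in Theorem~\ref{t:main} or in Remark~\ref{r:main}.3.
\begin{itemize}
\item[(i)]
If $p,q \in M$ are non-conjugate and $\cc$ is a component of the space of paths
from $p$ to~$q$, then the number of geodesics in~$\cc$ of length at most~$T$
grows at least exponentially in~$T$.
\item[(ii)]
Every Reeb flow on $S^*M$ has positive topological entropy.
\end{itemize}
\end{corollary}

Assertion~(ii) was conjectured for all manifolds of non-finite type
in~\cite[\S 7.1]{FLS}. It shows that a closed manifold with virtually polycyclic
fundamental group and a metric of zero entropy has $\dim H_*(\wM;\QQ) < \infty$,
as predicted by the conjecture of Paternain and Petean in~\cite{PP}.

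\medskip \noindent
{\bf The method.}
For simply connected manifolds, Gromov~\cite{Gro} represented each homology class
of the loop space by loops whose length is at most linear in its degree. Paternain
and Petean~\cite{PP} transported this bound along maps from finite simply
connected complexes to~$M$.

Frauenfelder and Schlenk work instead in the Hopf algebra $H_*(\Omega_0M;\FF)$.
They find a class~$a$ and an element $g \in \pi_1(M)$ for which the conjugates
$a_i = g^i a g^{-i}$ are linearly independent. After passing to primitive
combinations of the~$a_i$, they prove by a Poincar\'e--Birkhoff--Witt theorem that
the ordered products are independent too. They bound the length of
$a_{i_1} \cdots a_{i_j}$ factor by factor, hence by a multiple of
$i_1 + \dots + i_j$. The growth $e^{\sqrt T}$ then comes from the
Hardy--Ramanujan asymptotics for partitions.

We keep their idea of following one class along the powers of one element, and
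also their two classical tools, Serre's Hurewicz theorem and Hall's theorem on
Noetherian group rings. The rest is replaced by two observations. First,
neighbouring conjugating factors cancel:
\[
a_0 \, a_1 \cdots a_{n-1} \,=\, (ag)^n g^{-n} .
\]
So this product, and each of its $2^n$ subproducts, has length $O(n)$. Like a
lamplighter, one visits all the lamps on a single trip and goes home only once.
This cancellation is borrowed from Milnor's work on the growth of solvable groups
\cite[Lemma~1]{Mil68}. Second, we can choose $a$ to be a sphere of loops. The
subproducts then form the homology of one product of spheres, and their
independence follows from the Künneth formula. Single spheres of loops attached to
a path have been used in min-max arguments, see~\cite{All}.

Section~\ref{s:orbit} finds the element~$g$, Section~\ref{s:walk} constructs the
products of spheres, and Section~\ref{s:proof} combines the two. No result
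of~\cite{FS} is used.

\section{Linearly independent orbits} \label{s:orbit}

We need the following variant of \cite[Theorem~2.1]{FS}, in which the vector is
taken from a prescribed set.

\begin{proposition} \label{p:orbit}
Let a virtually polycyclic group~$G$ act linearly on an $\FF$-vector space, and
let $\Sigma$ be a $G$-invariant subset. Suppose that $\Span \Sigma$ is
infinite-dimensional, but finitely generated over the group ring~$\FF G$.
Then there are $v \in \Sigma$ and $g \in G$ such that $v, gv, g^2v, \dots$ are
linearly independent.
\end{proposition}

The proof rests on the well-known fact that $G$ is a product of finitely many
cyclic subgroups.

\begin{lemma} \label{l:cyclic}
There are $g_1, \dots, g_r \in G$ with
$G = \langle g_1 \rangle \langle g_2 \rangle \cdots \langle g_r \rangle$.
\end{lemma}

\begin{proof}
Take $H = H_s$ as in the definition. If the coset of $h_i$ generates
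$H_i/H_{i-1}$, then $H_i = \langle h_i \rangle H_{i-1}$. Hence
$H = \langle h_s \rangle \cdots \langle h_1 \rangle$. If $b_1H, \dots, b_tH$ are
the cosets of~$H$ in~$G$, then $G = \langle b_1 \rangle \cdots \langle b_t \rangle H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:orbit}]
Suppose not. Then for all $v \in \Sigma$ and $g \in G$ the space
$W = \Span \{v, gv, g^2v, \dots\}$ is finite-dimensional. As $g$ maps $W$
injectively into itself, $gW = W$, and so $\langle g \rangle v \subset W$.
It follows that if $A \subset \Sigma$ has finite-dimensional span, then so has
$\langle g \rangle A \subset \Sigma$: it suffices to consider a basis of
$\Span A$ contained in~$A$.

Now let $A \subset \Sigma$ be a finite set that generates $\Span \Sigma$
over~$\FF G$. Applying the previous step to $g_r, \dots, g_1$ in turn, we find
that $GA$ has finite-dimensional span. But this span is $\Span \Sigma$, a
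contradiction.
\end{proof}

\section{The lamplighter's walk} \label{s:walk}

From now on $G \cong \pi_1(M)$ is the group of deck transformations of~$\wM$, and
$\tilde p \in \wM$ is a point over~$p$. A class in $H_m(\wM;\FF)$ is
\emph{spherical} if it equals $u_*[S^m]$ for a continuous map
$u \colon S^m \to \wM$. In this section $G$ may be arbitrary, and all homology and
cohomology has coefficients in~$\FF$.

\begin{proposition} \label{p:walk}
Let $k \ge 1$, let $v \in H_{k+1}(\wM)$ be spherical, and let $g \in G$ be such
that $v, gv, g^2v, \dots$ are linearly independent. Then there are $C>0$ and
continuous maps
\[
\Phi_n \colon (S^k)^n \to \Omega_0M, \qquad n \ge 1,
\]
which are injective on homology, and such that each loop in the image of~$\Phi_n$
is piecewise smooth with speed at most~$Cn$.
\end{proposition}

Injectivity has to be checked in one degree only.

\begin{lemma} \label{l:spheres}
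Let $k \ge 1$. If a continuous map $\Phi \colon (S^k)^n \to Y$ is injective
on~$H_k$, then it is injective on~$H_*$.
\end{lemma}

\begin{proof}
Over a field, $\Phi_*$ is injective in a given degree if and only if $\Phi^*$ is
surjective in that degree. The image of~$\Phi^*$ is therefore a subalgebra of
$H^*((S^k)^n)$ that contains $H^k((S^k)^n)$. By the Künneth formula, the classes
of degree~$k$ generate the whole algebra.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:walk}]
\emph{The maps.}
Put $S^1 = \RR/\ZZ$. Represent $v$ by a based map $S^{k+1} \to \wM$, precompose
with the degree one collapse $S^k \times S^1 \to S^k \wedge S^1 = S^{k+1}$, and
smooth the result relative to $S^k \times \{0\}$. This gives a smooth map
\[
f \colon S^k \times S^1 \to \wM \qquad \text{with} \quad
f(x,0) = \tilde p \quad \text{and} \quad f_*[S^k \times S^1] = v .
\]
For $x \in S^k$ let $\gamma_x$ be the projection to~$M$ of the loop $f(x,\cdot)$.
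Let $c \colon [0,1] \to M$ be the projection of a smooth path from $\tilde p$
to~$g\tilde p$, and let $\bar c$ be its reverse. By compactness, the speeds
of~$c$ and of all the~$\gamma_x$ are bounded by some $L>0$. Define
\begin{equation} \label{e:walk}
\Phi_n(x_0, \dots, x_{n-1}) \,=\,
\gamma_{x_0} \cdot c \cdot \gamma_{x_1} \cdot c \, \cdots \,
\gamma_{x_{n-1}} \cdot c \cdot \underbrace{\bar c \cdots \bar c}_{n} ,
\end{equation}
where the $3n$ pieces are traversed from left to right, each in time $1/(3n)$.
This loop has speed at most~$Cn$, with $C = 3L$. It depends continuously on
$(x_0, \dots, x_{n-1})$, in the $C^0$- and also in the $W^{1,2}$-topology.

The lift of~\eqref{e:walk} from~$\tilde p$ visits
$\tilde p, g\tilde p, \dots, g^n\tilde p$ in turn and then returns to~$\tilde p$.
In particular, \eqref{e:walk} is contractible. On the way out, the piece
$\gamma_{x_i}$ lifts to the loop $g^i f(x_i,\cdot)$ at~$g^i\tilde p$.

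\smallskip
\emph{Injectivity.}
Write $\tilde\gamma$ for the lift of $\gamma \in \Omega_0M$ from~$\tilde p$, and
let $e \colon \Omega_0M \times S^1 \to \wM$ be the map
$e(\gamma,t) = \tilde\gamma(t)$. The homology suspension is the linear map
\[
\sigma \colon H_k(\Omega_0M) \to H_{k+1}(\wM), \qquad
\sigma(z) = e_*(z \times [S^1]) .
\]
Let $S_i \subset (S^k)^n$ be the sphere on which $x_i$ varies and the other
coordinates are fixed. The classes $[S_0], \dots, [S_{n-1}]$ form a basis of
$H_k((S^k)^n)$. We claim that
\begin{equation} \label{e:sweep}
\sigma \bigl( (\Phi_n)_*[S_i] \bigr) \,=\, g^i v .
\end{equation}
The left side is represented by the map $F \colon S_i \times S^1 \to \wM$,
$F(x,t) = e(\Phi_n(x),t)$. On the arc $J \subset S^1$ allotted to~$\gamma_{x_i}$,
the path $F(x,\cdot)$ runs through $g^i f(x_i,\cdot)$. On the complementary arc it
is a loop at $g^i\tilde p$ that does not depend on~$x$. Contract this loop in the
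simply connected space~$\wM$, keeping its endpoints fixed. This deforms $F$ into
$g^i \circ f \circ (\mathrm{id} \times \kappa)$, where $\kappa \colon S^1 \to S^1$
is the degree one map collapsing the complement of~$J$. This
proves~\eqref{e:sweep}.

Since the classes $g^iv$ are linearly independent, $\Phi_n$ is injective on~$H_k$.
By Lemma~\ref{l:spheres} it is injective on~$H_*$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}} \label{s:proof}

We shall apply Proposition~\ref{p:orbit} to the set
$\Sigma \subset H_\fm(\wM;\FF)$ of spherical classes, which is clearly
$G$-invariant. Its two hypotheses follow from two classical theorems.

\subsection{Dimension} \label{ss:dim}
\emph{Serre's Hurewicz theorem} (\cite{Ser}, \cite[Theorem~9.6.15]{Spa}) says that
if $X$ is simply connected and $H_i(X;\ZZ)$ is finitely generated for all $i<m$,
then the Hurewicz map $h \colon \pi_m(X) \to H_m(X;\ZZ)$ has finitely generated
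kernel and cokernel. By the definition of~$\fm$, this applies to $X = \wM$ and
$m = \fm$. The span of~$\Sigma$ is the image of the composition
\[
\pi_\fm(\wM) \otimes \FF \,\longrightarrow\, H_\fm(\wM;\ZZ) \otimes \FF
\,\longrightarrow\, H_\fm(\wM;\FF) .
\]
The first map has cokernel $(\coker h) \otimes \FF$. The second has cokernel
$\Tor(H_{\fm-1}(\wM;\ZZ),\FF)$, by the universal coefficient theorem. Both
cokernels are finite-dimensional. Hence $\Span \Sigma$ has finite codimension in
$H_\fm(\wM;\FF)$, and is therefore infinite-dimensional.

\subsection{Finite generation}
\emph{Hall's theorem} (\cite{Hal}, \cite[\S 10.2]{Pas}) says that the group ring
of a virtually polycyclic group over a field is left Noetherian. Lift a
triangulation of~$M$ to~$\wM$. The simplicial chains of degree~$\fm$ then form a
free $\FF G$-module of finite rank. Being a subquotient of this module,
$\Span \Sigma$ is finitely generated over~$\FF G$.

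\subsection{Proof of Theorem~\ref{t:main} and Remarks~\ref{r:main}}
Proposition~\ref{p:orbit} provides a spherical class $v \in H_\fm(\wM;\FF)$ and
$g \in G$ such that $v, gv, g^2v, \dots$ are linearly independent. Apply
Proposition~\ref{p:walk} with $k = \fm-1$. For $T \ge Cn$ the map $\Phi_n$ factors
through $\Omega_0^TM$, and so
\[
\dim \iota^T_* H_*(\Omega_0^TM;\FF) \,\ge\, \dim H_*((S^k)^n;\FF) \,=\, 2^n .
\]
Taking $n = \lfloor T/C \rfloor$ proves the theorem for $T \ge C$. For $T<C$ the
constant loop suffices. \qed

\medskip
Remark~\ref{r:main}.2 follows from $\dim H_{jk}((S^k)^n;\FF) = \binom nj$.
For Remark~\ref{r:main}.3, replace $\fm$ by the first degree in which the rational
homology of~$\wM$ is infinite-dimensional. The Abelian groups~$A$ with
$\dim A \otimes \QQ < \infty$ form a Serre class that is closed under $\otimes$,
$\Tor$ and $A \mapsto H_i(K(A,1);\ZZ)$. Serre's theorem holds for any such class
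in place of the finitely generated groups \cite[Theorem~9.6.15]{Spa}. With this
change in Section~\ref{ss:dim}, the proof is the same.

\section{Proof of Corollary~\ref{c:app}}

Write $E(\gamma) = \int_0^1 |\dot\gamma|^2 \, dt$, and let $\Phi_n$ be the maps
used in Section~\ref{s:proof}.

\medskip \noindent
(i) Appending a fixed smooth path $d \in \cc$ is a homotopy equivalence
$\Omega_0M \to \cc$. The paths $\Phi_n(x) \cdot d$ have speed at most $C'n$, with
$C'$ independent of~$n$. Hence the $\FF$-homology of the sublevel set
$\cc \cap \{E \le (C'n)^2\}$ has dimension at least~$2^n$. Since $p$ and $q$ are
non-conjugate, this set has the homotopy type of a CW-complex with one cell for
each geodesic in~$\cc$ of length at most~$C'n$ \cite[Theorem~16.3]{Mil63}.
So there are at least $2^n$ such geodesics.

\medskip \noindent
(ii) Macarini and Schlenk \cite[Theorem~1]{MS} prove that all Reeb flows on $S^*M$
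have positive topological entropy if $M$ is \emph{energy hyperbolic}. This means
that, over some prime field, the image of $H_*(\{E \le N^2\})$ in the homology of
the based $W^{1,2}$-loop space has dimension growing exponentially in~$N$.
The map $\Phi_n$ takes values in $\{E \le (Cn)^2\}$, and it is injective on
homology over~$\FF$, hence also over the prime field of~$\FF$. The image therefore
has dimension at least $2^{\lfloor N/C \rfloor}$. \qed

\end{document}
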